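\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\newcommand{\Ga}{\Gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\UU}{\operatorname{U}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem*{introtheorem}{Theorem \ref{thm:BH}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Halving spaces and the Smith inequality}
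\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the generalized Borel--Haefliger theorem of Feh\'er and Matszangosz, for involutions and circle actions at once. If the cohomology of a closed manifold has a basis of \emph{halving cycles}, then Poincar\'e duality makes its cohomology ring a subquotient of that of the fixed point set. The Smith inequality forces the two rings to be isomorphic. This one count shows that the degree-halving map is injective, surjective and multiplicative. The multiplicities are read off from a single normal disk, with no excess intersection theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The number of real solutions of an enumerative problem can change as the data move. When the solutions can be counted with signs, cohomology bounds this number from below. Here is an instance.

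\begin{problem}\label{prob}
Six generic $6$-dimensional subspaces of $\R^{10}$ are given. How many $4$-dimensional subspaces meet each of them in a plane?
\end{problem}

Halving all dimensions and passing to $\CC$, we arrive at the classical count of the lines in $\CC P^4$ that meet six planes, which is $5$. The real problem has at least as many solutions, because there is a degree-halving ring isomorphism from $H^*(\Gr_4(\R^{10});\Q)$ to $H^*(\Gr_2(\CC^5);\Q)$ that matches the two Schubert conditions.

Such isomorphisms go back to Borel and Haefliger \cite{BH}, who compared the mod $2$ cohomology of a complex variety with that of its real part when both are spanned by algebraic cycles defined over $\R$. Krasnov \cite{Kr} removed the hypothesis on the real part. Hausmann, Holm and Puppe \cite{HHP} described the underlying equivariant structure by introducing \emph{conjugation spaces}, and van Hamel \cite{vH} constructed this structure from topological cycles. Feh\'er and Matszangosz \cite{FM} extended the theory to circle actions and rational coefficients under the name of \emph{halving spaces}, and deduced lower bounds like the one above. We give a simpler proof of their main theorem \cite[Theorem 4.1]{FM}.

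\begin{introtheorem}
Let $(\Ga,R)$ be $(\Z_2,\F_2)$ or $(\UU(1),\Q)$, and let $\Ga$ act smoothly on a closed, connected, $R$-orientable manifold $X$. If the classes of halving cycles $Z_i$ form a basis of $H^*(X;R)$, then $X$ is a halving space, $X^\Ga$ is connected, and
\[ \ka[Z_i]=\mu_{Z_i}[Z_i^\Ga] \]
defines a degree-halving ring isomorphism $H^{2*}(X;R)\to H^*(X^\Ga;R)$. Here $\mu_{Z_i}\neq0$ is the excess multiplicity of $Z_i$.
\end{introtheorem}

The proofs in \cite{vH} (for $\Z_2$) and \cite{FM} have three stages. First the equivariant class of a cycle is restricted to $X^\Ga$, using the localization theorem in \cite{vH} and Quillen's excess intersection formula \cite{Qu} in \cite{FM}. Next $\ka$ is shown to be bijective, using the Leray--Hirsch theorem, localization and Poincar\'e duality. Finally multiplicativity is obtained from a separate theorem of \cite{HHP}, which rests on a degree lemma; see \cite[Section 2.3]{FM}.

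In the proof below, the first stage is a computation in one representation and the other two become a single count. The equivariant classes that satisfy the same degree bound as halving cycles form a ring $A$, which comes with two ring homomorphisms
\[ H^*(X)\xleftarrow{\ \rho\ }A\xrightarrow{\ \la\ }H^*(X^\Ga). \]
The hypothesis makes $\rho$ surjective, and Poincar\'e duality gives $\ker\la\se\ker\rho$. So $H^*(X)$ is a quotient of a subring of $H^*(X^\Ga)$. The Smith inequality $\dim H^*(X^\Ga)\leq\dim H^*(X)$ then finishes the proof. No excess intersection formula, degree lemma or multiplicativity theorem is needed. All that remains of the Leray--Hirsch and localization theorems is the Gysin sequence and the elementary Lemma \ref{lem:orbit}.

Several ingredients are borrowed. The use of supports in Lemma \ref{lem:cycle} and the duality argument in Step 2 of the proof are van Hamel's \cite{vH}; he applies the latter to the image of a chosen section, whereas we apply it to all of $A$. The pair $(A,\la)$ is a coarser analogue of a construction of Benoist and Wittenberg for real varieties \cite[Section 1.6]{BW}, which builds on work of Kahn and Krasnov. A common source for the structure maps of a conjugation space also appears in \cite{PRS}. Forcing equality in the Smith inequality is a familiar device, used for instance by Hambleton and Hausmann \cite[Section 2]{HH} to recognize certain conjugation manifolds. For a recent account of the relation between conjugation spaces and Smith theory, see \cite{KR}.

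\bigskip

\textbf{Structure of the paper.} Section \ref{sec:halving} recalls halving spaces and introduces the ring $A$. Section \ref{sec:geometry} shows that halving cycles give elements of $A$. The theorem is proved in Section \ref{sec:BH}. In Section \ref{sec:examples} we return to Problem \ref{prob} and show that the multiplicities cannot in general be omitted.

\section{Halving spaces}\label{sec:halving}

\subsection{Preliminaries}
The triple $(\Ga,R,D)$ is either $(\Z_2,\F_2,1)$ or $(\UU(1),\Q,2)$, and cohomology has coefficients in $R$. Thus $H^*(B\Ga)=R[u]$, where $u$ has degree $D$ and is the Euler class of the sign representation or of the weight one representation.

Throughout, $X$ is a closed smooth manifold with a smooth $\Ga$-action. It is connected, as in the conventions of \cite[Section 3.1.1]{FM}. We write $F=X^\Ga$ for the fixed point set, which is not assumed to be connected. Forgetting the action and restricting to $F$ give ring homomorphisms
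\[ \rho:H^*_\Ga(X)\to H^*(X),\qquad r:H^*_\Ga(X)\to H^*_\Ga(F)=H^*(F)[u]. \]
The map $E\Ga\times X\to E\Ga\times_\Ga X$ is an $S^{D-1}$-bundle with Euler class $u$, so its Gysin sequence gives
\begin{equation}\label{eq:gysin}
\ker\rho=u\cdot H^*_\Ga(X).
\end{equation}

\begin{lemma}\label{lem:orbit}
Let $m=\dim X$.
\begin{itemize}
\item[a)] The map $r$ is surjective in degrees $\geq m$.
\item[b)] If $a\in H^m_\Ga(X)$ and $r(a)=0$, then $\rho(a)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $W=X\sm F$. The stabilizers of points of $W$ are finite groups of order invertible in $R$, so their classifying spaces are $R$-acyclic. By the Vietoris--Begle theorem, the projection to the orbit space therefore induces an isomorphism
\begin{equation}\label{eq:orbit}
H^*_c(W/\Ga)=H^*(X/\Ga,F)\xrightarrow{\ \cong\ }H^*_\Ga(X,F),
\end{equation}
see \cite[Section VII.1]{Br}. Since $\dim W/\Ga\leq m$, part a) follows from the exact sequence of the pair $(X,F)$.

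In b), the same sequence shows that $\rho(a)$ is pulled back from $H^m_c(W/\Ga)$. For $\Ga=\UU(1)$ this group vanishes, as $\dim W/\Ga<m$. For $\Ga=\Z_2$ the map $W\to W/\Ga$ is a double cover, so a pulled back class takes the value $0\in\F_2$ on the fundamental class of $X$.
\end{proof}

\subsection{The definition of halving spaces}

\begin{definition}[\cite{FM}, after \cite{HHP}]\label{def:halving}
We call $X$ a \emph{halving space} if $H^*(X)$ is concentrated in degrees divisible by $2D$, and $\rho$ has a graded linear section $\si$ such that
\[ \deg_u r\si(x)=k\qquad\text{for every nonzero }x\in H^{2Dk}(X). \]
The coefficient of $u^k$ in $r\si(x)$ is denoted by $\ka(x)\in H^{Dk}(F)$, and $(\ka,\si)$ is the \emph{cohomology frame}.
\end{definition}

\subsection{The ring \texorpdfstring{$A$}{A}}
For any $X$, halving or not, put
\[ A^k=\{a\in H^{2Dk}_\Ga(X):\deg_u r(a)\leq k\},\qquad A=\bigoplus_{k\geq0}A^k. \]
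For $a\in A^k$ let $\la(a)\in H^{Dk}(F)$ be the coefficient of $u^k$ in $r(a)$, so that
\begin{equation}\label{eq:leading}
r(a)=\la(a)u^k+\big(\text{terms with coefficients in }H^{>Dk}(F)\big).
\end{equation}
Multiplying two such expressions shows that $A$ is a subring of $H^*_\Ga(X)$ and that $\la:A\to H^*(F)$ is a ring homomorphism.

\section{Geometry}\label{sec:geometry}

We recall the relevant definitions from \cite{BH,vH,FM}, and then compute $\la$ on the class of a halving cycle.

\subsection{Fundamental classes}
A closed subset $Z$ of a smooth manifold $M$ is a \emph{topological subvariety of codimension $c$} if $Z=U\amalg\Sigma$, where $U$ is a nonempty submanifold of codimension $c$, open in $Z$, and $H^i(M,M\sm\Sigma)=0$ for $i\leq c$. One calls $U$ a \emph{fat nonsingular set}.

For $i\leq c$, the exact sequence of the triple embeds $H^i(M,M\sm Z)$ in $H^i(M\sm\Sigma,M\sm Z)$. By the Thom isomorphism, the latter group is $H^{i-c}(U)$ with coefficients twisted by the orientations of the normal bundle. Hence
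\begin{equation}\label{eq:support}
H^i(M,M\sm Z)=0\qquad\text{for }i<c,
\end{equation}
and an element of $H^c(M,M\sm Z)$ is determined by its restrictions to small normal disks of $U$. It is a \emph{fundamental class} $[Z]$ if all these restrictions are generators. A \emph{cycle} is a topological subvariety with a chosen fundamental class.

Let $Z\se X$ be a $\Ga$-invariant cycle of codimension $c$. Its class is invariant, because $\UU(1)$ is connected and fundamental classes over $\F_2$ are unique. By \eqref{eq:support} and the Serre spectral sequence,
\[ H^c_\Ga(X,X\sm Z)\cong H^c(X,X\sm Z)^\Ga, \]
so $[Z]$ has a unique equivariant lift $[Z]_\Ga$. We use the same symbols for the images of these classes in absolute cohomology.

\begin{remark}
We test fundamental classes on $U$, as in \cite{vH} and in the proof of \cite[Lemma 3.15]{FM}. The definition in \cite{FM} tests them at all regular points of $Z$. Every cycle in that sense is a cycle in ours, and the two notions agree when $U$ meets every component of the regular locus.
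\end{remark}

\subsection{Excess multiplicity}
Let $U\se X$ be an invariant submanifold and $z\in U^\Ga$. The \emph{excess space} at $z$ is the representation
\[ \eta_z=T_zX/(T_zU+T_zF). \]
Since $T_zF=(T_zX)^\Ga$, it is a sum of nontrivial irreducible representations, say $k$ of them, each of dimension $D$. For $\Ga=\Z_2$ they are sign representations, and we put $\mu(\eta_z)=1$. For $\Ga=\UU(1)$ they are complex lines with positive weights $w_1,\dots,w_k$; we orient $\eta_z$ accordingly and put $\mu(\eta_z)=w_1\cdots w_k$. In both cases the \emph{excess multiplicity} $\mu(\eta_z)$ is nonzero in $R$, and the equivariant Euler class of $\eta_z$ is $\mu(\eta_z)u^k$.

\subsection{Halving cycles}

\begin{definition}\label{def:cycle}
Let $Z\se X$ be an invariant cycle of codimension $2Dk$ with an invariant fat nonsingular set $U$. It is a \emph{halving cycle} if
\begin{itemize}
\item $Z^\Ga\se F$ is a topological subvariety of codimension $Dk$ with fat nonsingular set $U^\Ga$, and
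\item $\mu_Z:=\mu(\eta_z)$ is the same for all $z\in U^\Ga$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:cycle}
Let $Z$ be a halving cycle of codimension $2Dk$. Then $[Z]_\Ga\in A^k$, and
\[ \la[Z]_\Ga=\mu_Z[Z^\Ga] \]
for a fundamental class $[Z^\Ga]$. Its local generators are those induced by $[Z]$ and the orientations of the excess spaces.
\end{lemma}

\begin{proof}
Restrict $[Z]_\Ga$ to $H^*(F,F\sm Z^\Ga)[u]$. By \eqref{eq:support} there are no coefficients of degree less than $Dk$, so the result has the form
\[ \xi u^k+(\text{lower powers of }u),\qquad \xi\in H^{Dk}(F,F\sm Z^\Ga). \]
Thus $[Z]_\Ga\in A^k$, and it remains to evaluate $\xi$ on a normal disk at each $z\in U^\Ga$.

Choose an invariant metric, and let $V=V^\Ga\oplus\eta_z$ be the normal space of $U$ at $z$. The exponential map, preceded by a radial shrinking, identifies $V$ equivariantly with a small open normal disk of $U$ in $X$. This disk meets $F$ in $V^\Ga$, which is a normal disk of $U^\Ga$ in $F$. On $(V,V\sm0)$ the class $[Z]_\Ga$ is a product $t_z\times\tau$, where $t_z$ generates $H^{Dk}(V^\Ga,V^\Ga\sm0)$ and $\tau$ is the equivariant Thom class of $\eta_z$. Restriction to $V^\Ga$ replaces $\tau$ by the Euler class $\mu_Zu^k$. Hence $\xi$ restricts to $\mu_Zt_z$, and $[Z^\Ga]:=\xi/\mu_Z$ is the required fundamental class.
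\end{proof}

\section{The generalized Borel--Haefliger theorem}\label{sec:BH}

\begin{theorem}[Generalized Borel--Haefliger theorem]\label{thm:BH}
Let $X$ be a closed, connected, smooth $\Ga$-manifold, orientable if $\Ga=\UU(1)$. Suppose that the classes of halving cycles $Z_i$, of codimensions $2Dk_i$, form a basis of $H^*(X)$. Then $X$ is a halving space, with a cohomology frame given by
\[ \si[Z_i]=[Z_i]_\Ga,\qquad \ka[Z_i]=\mu_{Z_i}[Z_i^\Ga],\qquad \mu_{Z_i}\neq0. \]
Moreover, $F=X^\Ga$ is connected and $\ka:H^{2*}(X)\to H^*(F)$ is a ring isomorphism.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:cycle}, $a_i:=[Z_i]_\Ga$ lies in $A^{k_i}$. Since $\rho(a_i)=[Z_i]$, the restriction $\rho_A:A\to H^*(X)$ of $\rho$ is surjective. In particular $H^*(X)$ is concentrated in degrees divisible by $2D$, and $\dim X=2Dn$ for some $n$.

\smallskip
\emph{Step 1: the size of $F$.}
By \eqref{eq:gysin} and induction on the degree, the $a_i$ generate $H^*_\Ga(X)$ as an $R[u]$-module. By Lemma \ref{lem:orbit} a), every element of $H^*(F)$ lies in the image of $r$ after multiplication by a power of $u$. Hence the elements $r(a_i)|_{u=1}\in H^{\geq Dk_i}(F)$ span $H^*(F)$. This gives the Smith inequality
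\begin{equation}\label{eq:smith}
\dim H^*(F)\leq\dim H^*(X).
\end{equation}
It also gives $\dim H^0(F)\leq1$, because only one $k_i$ is zero. Now take a $Z_i$ with $k_i=n$. Its fat nonsingular set $U$ is discrete, and $U^\Ga$ is nonempty of codimension $Dn$ in $F$. So $F$ is connected of dimension $Dn$.

\smallskip
\emph{Step 2: $\ker\la\se\ker\rho_A$.}
Let $a\in A^k$ with $\la(a)=0$; we may assume $k\leq n$. For every $b\in A^{n-k}$, equation \eqref{eq:leading} and $\dim F=Dn$ give
\[ r(ab)=\la(a)\la(b)u^n=0. \]
By Lemma \ref{lem:orbit} b), $\rho(a)\rho(b)=0$. Since $\rho(b)$ runs through all classes of complementary degree, $\rho(a)=0$ by Poincar\'e duality.

\smallskip
\emph{Step 3: counting.}
By Step 2,
\[ \dim H^*(X)=\dim(A/\ker\rho_A)\leq\dim(A/\ker\la)\leq\dim H^*(F), \]
and by \eqref{eq:smith} equality holds throughout. So the two kernels coincide and $\la$ is surjective. In other words, there is a ring isomorphism $\ka:H^{2*}(X)\to H^*(F)$ with $\ka\rho_A=\la$. Lemma \ref{lem:cycle} gives $\ka[Z_i]=\mu_{Z_i}[Z_i^\Ga]$.

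The section defined by $\si[Z_i]=a_i$ takes values in $A$. For nonzero $x\in H^{2Dk}(X)$, the coefficient of $u^k$ in $r\si(x)$ is $\la\si(x)=\ka(x)\neq0$. Thus $(\ka,\si)$ is a cohomology frame.
\end{proof}

The other basic properties of the frame, proved in \cite{HHP,FM} with the degree lemma, follow for these manifolds as well.

\begin{corollary}
Under the hypotheses of Theorem \ref{thm:BH}, $\rho_A$ is an isomorphism and $\si=\rho_A^{-1}$. Hence the cohomology frame is unique, $\si$ is multiplicative, and the formulas of the theorem hold for every halving cycle in $X$.
\end{corollary}

\begin{proof}
Let $0\neq a\in A^k$. By \eqref{eq:gysin} we can write $a=u^jb$ with $b$ homogeneous and $\rho(b)\neq0$. Then $\deg b=2Dl$ with $j=2(k-l)$. If $j>0$, then $\deg_u r(b)\leq k-j<l$, so $b\in A^l$ and $\la(b)=0$, contrary to Step 2. Therefore $j=0$ and $\rho(a)\neq0$.
\end{proof}

\begin{remark}\mbox{}
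\begin{itemize}
\item[i)] If $F$ is assumed to be connected, as in the introduction of \cite{FM}, one can quote the classical Smith inequality for \eqref{eq:smith}. The proof of the theorem then needs neither \eqref{eq:gysin} nor Lemma \ref{lem:orbit} a).
\item[ii)] Orientability can be relaxed as in \cite[Remark 4.2]{FM}: it suffices that $H^*(X)$ is a Poincar\'e duality algebra of top degree $2Dn$ and that $H^{>Dn}(F)=0$. Indeed, $\rho$ is surjective, so multiplication by $u$ is injective by the Gysin sequence. By \eqref{eq:orbit}, $r$ is injective in high degrees, hence in all degrees. This replaces Lemma \ref{lem:orbit} b) in Step 2.
\end{itemize}
\end{remark}

\section{Examples}\label{sec:examples}

In this section $\Ga=\UU(1)$. The version of the theorem in the introduction of \cite{FM} is stated with $[Z_i]\mapsto[Z_i^\Ga]$, without multiplicities. It follows from Theorem \ref{thm:BH} if $\mu_{Z_i}$ is absorbed into the choice of the rational fundamental class of $Z_i^\Ga$. We now examine what happens when fundamental classes are normalized by coorientations.

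\subsection{Equal normal weights}
Suppose that all weights of the normal bundle of $F$ equal $w$. Then $\mu_Z=w^k$ for every halving cycle of codimension $4k$. Dividing $\ka$ by $w^k$ on $H^{4k}(X)$ gives a ring isomorphism that sends $[Z]$ to $[Z^\Ga]$.

\begin{example}
Scalar multiplication on $\CC^5=\R^{10}$ induces an action on $X=\Gr_4(\R^{10})$ with $F=\Gr_2(\CC^5)$ and $w=2$. The Schubert varieties of doubled Young diagrams are halving cycles, their classes form a basis, and their fixed point sets are the complex Schubert varieties \cite[Section 5.1.1]{FM}. The condition in Problem \ref{prob} is the double of a single box. Its sixth power is therefore $\pm5$ times the class of a point, and the problem has at least $5$ solutions.
\end{example}

\subsection{Unequal normal weights}
In general the multiplicities cannot be removed.

\begin{example}
Let $S_w$ be the unit sphere of $\CC\oplus\R^3$ with the action $g\cdot(z,t)=(g^wz,t)$. Take $X=S_1\times S_2$, so that $F=S^2\times S^2$. The map
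\[ f:S_1\to S_2,\qquad f(z,t)=\frac{(z^2,t)}{\|(z^2,t)\|} \]
is smooth and equivariant, has degree $2$, and is the identity on fixed points. Let $G$ be its graph, and let $P=\{p\}\times S_2$ for a fixed point $p$. Then $X$, $P$, $G$ and a fixed point of $X$ are halving cycles whose classes form a basis. Since $f$ has degree $2$ while $G^\Ga$ is the diagonal,
\[ [G]^2=\pm4\,[P][G],\qquad [G^\Ga]^2=\pm2\,[P^\Ga][G^\Ga]\neq0. \]
So for no choice of coorientations does a ring homomorphism send $[P]$ to $[P^\Ga]$ and $[G]$ to $[G^\Ga]$. The multiplicities $\mu_P=1$ and $\mu_G=2$ account for the missing factor.
\end{example}

\end{document}
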